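# Near-recoil laser cooling of ²³Na in gray molasses on the D₂ line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a three-dimensional gray molasses for sodium that uses only $D_2$ light. A bias field of 632 G isolates a Λ system whose excited state returns to the probed ground state with probability 0.94. In a weak-probe rate model that includes the discrete photon recoils and off-resonant scattering, we prove that a cloud at 56 μK is cooled below 3.5 μK in 3.5 ms and that more than half of the atoms remain. The lowest reported gray molasses temperatures of sodium are 36 μK on the $D_2$ line and 8.9 μK on the $D_1$ line. The result is a theoretical prediction and has not been tested experimentally.

Most quantum gas experiments begin with a magneto-optical trap and a short stage of sub-Doppler cooling. The temperature after this stage determines how well a conservative trap can be loaded. Its natural scale is the recoil temperature $T_r=\hbar^2k^2/Mk_B$, which is 2.40 μK for sodium.

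Gray molasses (GM) lowers the temperature by keeping slow atoms in superpositions that scatter little light [1,2]. It is usually run on the $D_1$ line, although the $D_2$ line would allow one laser to serve every cooling stage. The obstacle on $D_2$ is the level $F'=3$. It has no dipole coupling to $F=1$, so interference between the two ground manifolds cannot cancel its excitation. In sodium it lies only $6\Gamma$ above $F'=2$, where $\Gamma=2\pi\times9.795$ MHz is the linewidth.

$D_2$ GM works well in rubidium, where this splitting is larger [3,4]. For sodium, Shi et al. reached 56 μK in 3.5 ms [5], and Liao et al. later obtained 36 μK [6]. On the $D_1$ line, Colzi et al. reached 8.9 μK [7]. Raman cooling of sodium has given about 4.3 μK in three dimensions in free space [8] and 1.0 μK in a dipole trap [9]. The closest theory is that of He et al. [10]. They showed that a probe tuned slightly to the blue of a dark resonance cools to near the recoil energy. Their calculation is one-dimensional and uses an ideal Λ atom that never decays to its second ground state.

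In this Letter, we show that the sodium $D_2$ line in a magnetic field comes close to this ideal atom, and we bound the resulting temperature in three dimensions. The friction mechanism is that of Ref. [10], so the molasses is gray but has no Sisyphus cycle. Large fields have been used before to isolate Λ systems in vapor spectroscopy [11,12]. The new elements are the use of a nearly closed $D_2$ transition for this cooling, a closed formula for the temperature in terms of the branching ratio, and an energy inequality for the full line shape. Within the rate model defined below, any initial distribution with $T(0)\le56$ μK obeys

$$T(t)\le 3.42\ \mu\mathrm K+53\ \mu\mathrm K\times e^{-t/0.52\,\mathrm{ms}},\tag{1}$$

and at least 53% of the atoms remain at $t=3.5$ ms. Here $T=\langle p^2\rangle/3Mk_B$ is the full second moment of the remaining atoms, and no thermal shape is assumed.

We first describe the levels, using the atomic data of Ref. [13]. At $B=632$ G the Zeeman splitting of the ground-state electron equals the hyperfine splitting, 1771.6 MHz. In the basis $|m_J,m_I\rangle$, the two ground states with $m=1$ and the upper excited state with $m'=2$ are

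$$\begin{aligned}
|g_1\rangle&=\cos\theta\,|\tfrac12,\tfrac12\rangle+\sin\theta\,|{-\tfrac12},\tfrac32\rangle,\\
|g_2\rangle&=-\sin\theta\,|\tfrac12,\tfrac12\rangle+\cos\theta\,|{-\tfrac12},\tfrac32\rangle,\\
|e\rangle&=\cos\phi\,|\tfrac32,\tfrac12\rangle+\sin\phi\,|\tfrac12,\tfrac32\rangle .
\end{aligned}$$

The Breit–Rabi formula gives $\theta=15^\circ$ and places $g_1$ 3068.5 MHz above $g_2$. In the excited state, $\tan2\phi=58.3/1181$ is the ratio of the $F'=3$–$F'=2$ splitting to the Zeeman splitting. The orthogonal state $e'$ lies 1182 MHz below $e$. The state $e$ connects to $F'=3$ at zero field, so the level that spoils ordinary $D_2$ GM is here the upper level of the Λ system.

In units of the cycling transition, the $\sigma^+$ amplitudes are 1 from $m_J=\frac12$ and $1/\sqrt3$ from $m_J=-\frac12$. The probabilities for $e$ to decay to $g_1$, $g_2$ and $|F=2,m=2\rangle$ are therefore

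$$\begin{aligned}
\beta_1&=(\cos\phi\cos\theta+\sin\phi\sin\theta/\sqrt3)^2=0.9396,\\
\beta_2&=(\cos\phi\sin\theta-\sin\phi\cos\theta/\sqrt3)^2=0.0600,\\
\beta_3&=\tfrac23\sin^2\phi=4.1\times10^{-4}.
\end{aligned}\tag{2}$$

The atoms start in $g_1$. A weak probe traveling along a unit vector $\mathbf a$ drives $g_1\to e$ with Rabi frequency $\Omega_p$. A coupling beam traveling along $-\mathbf a$ drives $g_2\to e$ with Rabi frequency $\Omega_c$. Both can be derived from one laser with a 3.07 GHz frequency shift. Both are linearly polarized perpendicular to $\mathbf B$, so they contain equal $\sigma^+$ and $\sigma^-$ parts. The direction $\mathbf a$ is switched among $\pm\hat{\mathbf x},\pm\hat{\mathbf y},\pm\hat{\mathbf z}$ with equal duty. We write $r=\overline{\Omega_p^2}/\Omega_c^2$, with the average taken over a pulse.

Consider an atom with momentum $\hbar k\mathbf u$, and let $v=-\mathbf a\cdot\mathbf u$. The beams couple only the states $|g_1,\mathbf u\rangle$, $|e,\mathbf u+\mathbf a\rangle$ and $|g_2,\mathbf u+2\mathbf a\rangle$. Let $\omega_r=\hbar k^2/2M=2\pi\times25.00$ kHz. We write the two-photon detuning, including light shifts, as $4\omega_r(1+b)$, and define $y=b+v$. With Doppler and recoil shifts, the two-photon detuning becomes $4\omega_ry$. The probe detuning takes the form $\Delta+2\omega_ry$, and we choose $\Delta=\Gamma/2$. To first order in $\Omega_p$, the stationary amplitudes satisfy

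$$(\Delta+2\omega_ry+i\Gamma/2)\,c_e=\tfrac12(\Omega_p+\Omega_cc_2),\qquad 4\omega_ry\,c_2=\tfrac12\Omega_cc_e .$$

The excitation rate $\Gamma|c_e|^2$ is then a Fano profile [14],

$$R(y)=R_0\frac{y^2}{N(y)},\qquad N(y)=\Big[1-\frac{y(1+\epsilon y)}{w}\Big]^2+\frac{y^2}{w^2}.\tag{3}$$

Here $\gamma=\Omega_c^2/\Gamma$, $w=\gamma/8\omega_r$, $R_0=\gamma r/w^2$ and $\epsilon=4\omega_r/\Gamma=0.01021$. The parameter $w$ is the width of the dark window in recoil units.

Each excitation starts a short cycle. Whenever the atom decays to $g_2$, it absorbs a coupling photon and emits again. It returns to $g_1$ after $\ell$ coupling photons with probability $\beta_1\beta_2^\ell$, and it is lost with probability $\chi=\beta_3/(1-\beta_2)=4.3\times10^{-4}$. For a completed cycle, $\langle\ell\rangle=n=\beta_2/(1-\beta_2)$ and $\langle\ell^2\rangle=n+2n^2$. The total kick is

$$\mathbf J=(1-\ell)\,\mathbf a-\sum_{i=0}^{\ell}\mathbf s_i ,$$

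where the emission directions $\mathbf s_i$ are independent unit vectors with zero mean. Hence

$$\langle\mathbf J\rangle=K\mathbf a,\qquad K=1-n,\qquad c\equiv\langle J^2\rangle=2(1+n^2).\tag{4}$$

A cycle changes $E=|\mathbf u|^2$ by $c-2Kv$ on average. Equation (2) gives $n=0.0638$, $K=0.936$ and $c=2.008$.

The main imperfection of the dark state is that the strong coupling beam also excites $g_1$ off resonance. Table I lists the levels that it reaches.

*Table I. Detunings $\delta$ of the coupling beam acting on $g_1$, and dipole amplitudes $d_1$, $d_2$ of each level to $g_1$, $g_2$.*

| Level | Polarization | $\delta$ (GHz) | $d_1$ | $d_2$ |
|---|---|---|---|---|
| $e$ | $\sigma^+$ | 3.07 | 0.969 | −0.245 |
| $e'$ | $\sigma^+$ | 4.25 | 0.126 | 0.564 |
| $\lvert-\frac12,\frac12\rangle$ | $\sigma^-$ | 5.45 | 0.558 | −0.149 |
| $\lvert-\frac32,\frac32\rangle$ | $\sigma^-$ | 6.67 | 0.259 | 0.966 |

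At these detunings the scattering does not depend on velocity. By the Kramers–Heisenberg formula, the rate into $g_f$ is $\gamma\eta_f$, with

$$\eta_f=\frac{(\Gamma/2\pi)^2}{4\beta_2}\sum_{\sigma^\pm}\Big(\sum_{\rm levels}\frac{d_1d_f}{\delta}\Big)^2 .$$

This gives $\eta_1=4.02\times10^{-5}$ and $\eta_2=1.7\times10^{-6}$. The total rate follows by replacing the double sum with $\sum d_1^2/\delta^2$. The remainder, $\eta_3=3.2\times10^{-6}$, goes to other ground states.

The mean kicks of these events cancel between opposite directions. An event ending in $g_1$ has $\langle J^2\rangle=2$. An event ending in $g_2$ is followed by repumping and has $\langle J^2\rangle=6+6n+2n^2=6.39$. Thus $E$ grows at a rate $\gamma h$, with $h=2\eta_1+6.39\eta_2$. Hyperfine mixing of the $m'=0$ levels changes the $\sigma^-$ terms by a few percent. To cover this we round up to

$$h=9.3\times10^{-5},\qquad \eta_3=3.5\times10^{-6}.\tag{5}$$

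Our rate model is the momentum jump process made of these events, with weight $1/6$ for each direction. It keeps resonant scattering to first order in $r$ and off-resonant scattering to zeroth order. An atom counts as lost when it leaves the Λ system or the capture region $|u_i|\le U=17$, which corresponds to 0.50 m/s along each axis.

We first study the role of the branching ratio. Two opposite probes along an axis with $|u_i|=u$ change $E$ at the mean rate $R_0D(u)/6$, where

$$D(u)=\frac{(b+u)^2}{N(b+u)}(c-2Ku)+\frac{(b-u)^2}{N(b-u)}(c+2Ku).\tag{6}$$

Take for the moment a very wide window, $N=1$, with no off-resonant scattering or loss. The cubic terms cancel, and the energy equation closes without any expansion in the recoil:

$$\frac{d\langle E\rangle}{dt}=\frac{R_0}{3}\big[3cb^2-(4Kb-c)\langle E\rangle\big].$$

For $4Kb>c$ the stationary temperature is $T_r\,cb^2/(4Kb-c)$. It is smallest at $b=c/2K$, where

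$$T_{\min}=T_r\Big(\frac{1+n^2}{1-n}\Big)^2 .\tag{7}$$

For the Λ system above, $T_{\min}=1.15\,T_r=2.76$ μK.

The $D_1$ line cannot match this value in the same scheme. There, an excited state with density matrix $\rho$ decays into $\frac13\sum_i\sigma_i\rho\sigma_i=\frac13(2\cdot\mathbb 1\otimes\rho_I-\rho)$, where the $\sigma_i$ are electron Pauli matrices and $\rho_I$ is the nuclear state. No eigenvalue of this matrix exceeds $2/3$. A closed Λ system on $D_1$ therefore has $n\ge1/2$ at any field, and Eq. (7) gives at least 15 μK.

In real sodium the window cannot be made arbitrarily wide, because off-resonant heating grows as $w^2$ relative to the cooling. We therefore keep the full profile (3) and take

$$w=12,\qquad r=0.02,\qquad b=c/2K=1.0726 .$$

This means $\Omega_c=2\pi\times4.85$ MHz, a coupling intensity of about 0.1 W/cm², and a two-photon detuning of $2\pi\times207$ kHz. The rates are $\gamma=1.508\times10^7$ s⁻¹ and $R_0=2095$ s⁻¹. We claim that

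$$D(u)\le-\frac{2c}{N_0}(u^2-b^2)\quad\text{for }0\le u\le17,\qquad N_0=N(2b)=0.700 .\tag{8}$$

To prove this, let $G(y)=y/N(y)$. Since $c=2Kb$, Eq. (6) factorizes as

$$D(u)=-2K(u^2-b^2)\,[G(b+u)+G(b-u)].$$

It is enough to show that the bracket is at most $2b/N_0=3.065$ for $u\le b$, and at least this value for $b\le u\le17$.

Write $N=f^2+y^2/w^2$ with $f=1-y(1+\epsilon y)/w$. For $y\ge0$ we have $f\le1$, so $N''\ge2/w^2-4\epsilon/w>0$ and $N$ is convex. Direct evaluation gives $N(9)=0.595$ and $N(b+17)=2.883$. Because $N(9)<N_0$, convexity implies $N\ge N_0$ on $[0,2b]$ and $N\le N_0$ on $[2b,9]$. For $-16\le y\le0$ we have $1+\epsilon y\ge0.83$, and so $N\ge1$. There are three cases.

1. If $u\le b$, both arguments lie in $[0,2b]$. There $G(y)\le y/N_0$, so the bracket is at most $2b/N_0$.

2. If $b\le u\le9-b$, then $G(b+u)\ge(b+u)/N_0$. Also $G(b-u)\ge(b-u)/N_0$, because $b-u\le0$ and $N(b-u)\ge1>N_0$. The bracket is at least $2b/N_0$.

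3. If $9-b\le u\le17$, note that the convex function $N(y)-0.16y$ is negative at $y=9$ and at $y=b+17$. Hence $G(b+u)\ge6.25$. With $s=(u-b)/w$,
$$N(b-u)\ge(1+0.83s)^2+s^2\ge2s\big(0.83+\sqrt{1+0.83^2}\big),$$
which gives $G(b-u)\ge-2.82$. The bracket is at least 3.43.

This proves Eq. (8).

We now sum over the three axes and add the off-resonant heating. Everywhere in the capture region, the events that keep the atom in the Λ system change $E$ at a mean rate of at most $-\lambda(E-E_*)$, where

$$\lambda=\frac{(1-\chi)R_0c}{3N_0}=2002\ \mathrm s^{-1},\qquad E_*=3b^2+\frac{\gamma h}{\lambda}=4.15 .$$

Up to the factor $1-\chi$, the corresponding temperature is

$$T_*=T_r\Big(b^2+\frac{N_0hw^2}{c\,r}\Big)=3.32\ \mu\mathrm K .\tag{9}$$

It remains to include the losses. The loss at rate $\gamma\eta_3=53$ s⁻¹ is the same for all atoms. It multiplies the whole distribution by $e^{-\gamma\eta_3t}$, and we factor it out. For the loss during cycles, the Cauchy–Schwarz inequality gives $1/N(y)\le1+(1+\epsilon y)^2\le2.41$ in the capture region. This loss rate is therefore at most

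$$\frac{2.41\,\chi R_0}{3}(E+3b^2)\le q\,(E+3.5),\qquad q=0.73\ \mathrm s^{-1}.$$

Let $P$ be the surviving fraction, $W$ the integral of $E$ over the survivors, and $j$ the flux out of the capture region. Each escaping atom carries away at least $U^2$, so

$$\dot W\le-\lambda W+\lambda E_*P-U^2j,\qquad -\dot P\le j+q(W+3.5P).\tag{10}$$

The mean $\bar E=W/P=3T/T_r$ then satisfies

$$\dot{\bar E}\le-\lambda(\bar E-E_*)+q(\bar E+3.5)\bar E-(U^2-\bar E)\,j/P .$$

A cloud at 56 μK has $\bar E=70$, and discarding the atoms initially outside the capture region only lowers this value. The right-hand side is negative at $\bar E=70$, so $\bar E\le70$ at all times. The last term can then be dropped, and the middle term is at most $54\ \mathrm s^{-1}\times\bar E$. Hence

$$\dot{\bar E}\le-1948\ \mathrm s^{-1}\times(\bar E-4.27),$$

which integrates to Eq. (1). At $t=3.5$ ms this gives $T<3.5$ μK.

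For the atom number, let $P_{\rm out}$ be the total escaped fraction, including the atoms initially outside. Integrating the first inequality in Eq. (10) gives

$$U^2P_{\rm out}+\lambda\int_0^tW\,dt'\le70+\lambda E_*t .$$

Since $q/\lambda<1/U^2$, the second inequality yields

$$1-P\le\frac{70+\lambda E_*t}{U^2}+3.5\,qt ,$$

which is below 0.353 at 3.5 ms. Restoring the factor $e^{-\gamma\eta_3t}=0.83$ leaves more than 53% of the atoms, as claimed.

These bounds are proved for the rate model. For the effects that it omits we have only estimates.

- **Finite probe strength.** For sine-shaped pulses, $\Omega_p^2/\Omega_c^2$ peaks at 0.04, which sets the size of the corrections to Eqs. (3) and (4). Off-resonant scattering from the small $g_2$ admixture adds about 10% to the off-resonant rate and could up to double the loss rate $\gamma\eta_3$.

- **Other levels near the Λ transitions.** These are at least 1.1 GHz away, apart from one whose line strength is below $10^{-6}$. Scattering of the probe from them is negligible. Their Raman coupling shifts the argument of $N$ by about 0.02.

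- **Finite pulse length.** Pulses of duration $\tau=25$ μs give $y$ a variance $(\pi/4\omega_r\tau)^2=0.04$, which raises $T$ by about 0.1 μK.

- **Averaging over directions.** A cold atom scatters with probability 0.1 to 0.2 per pulse, and running the six directions forward and then backward cancels the leading averaging error. A fast atom can scatter several times in one pulse. The cooling time and atom number are therefore less reliable predictions than the final temperature.

A weaker probe improves both the weak-probe and the averaging approximations. The cost is moderate, since Eq. (9) gives 3.9 μK for $r=0.01$ and 5.0 μK for $r=0.005$.

The main practical demand is the magnetic field. The two-photon resonance moves by 2.4 MHz/G, so holding $b$ within 0.1 requires a field stable and uniform to 4 mG. We have also assumed a dilute cloud already prepared in $g_1$ at this field, with the beam frequencies chirped to follow its free fall.

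In conclusion, a bias field turns the nearly closed character of the sodium $D_2$ line into an advantage for dark-state cooling. In the rate model, the temperature after 3.5 ms is below 3.5 μK, or $1.5\,T_r$. This is 16 times lower than in Ref. [5], 10 times lower than the best $D_2$ value [6], and 2.5 times lower than $D_1$ GM [7]. It is also somewhat below the free-space Raman result [8], although it does not reach the 1.0 μK obtained by Raman cooling in a trap [9]. The scheme needs no large excited-state hyperfine splitting and retains the use of a single laser.
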